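\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\del{\partial}
\def\ep{\varepsilon}
\def\ph{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\pagestyle{plain}

\title{Failure of the local $C^\infty$ closing lemma for hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we construct a smooth sphere in the standard symplectic $\R^{2n}$ with an open subset $U$ such that no $C^\infty$-small perturbation supported in $U$ has a closed characteristic through $U$. In particular, strong closing property fails. The sphere meets each ray from the origin once, is transverse to the rays outside a set of codimension two, and is a $C^\infty$ limit of hypersurfaces of contact type. Thus Irie's strong closing lemma in dimension three does not extend to limits of contact forms. The examples come from a universality theorem: the return map of any compact regular energy level, in any symplectic manifold, is reproduced on such a sphere outside a closed null set of trapped orbits.
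\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and notations}

Fix $n\ge2$ and put $m:=n-1$. Smooth always means $C^\infty$. The Hamiltonian vector field of a function $H$ is defined by $i_{X_H}\omega=-dH$. We write $V$ for $\R^{2m}$ with coordinates $x=(q,p)$ and symplectic form $\omega_V:=\sum_i dp_i\wedge dq_i$. The open ball in $V$ of radius $a$ about the origin is denoted by $B(a)$.

Let $\lambda$ be a contact form on a $(2n-1)$-dimensional manifold $Y$. Its symplectization is $(Y\times\R,d(e^r\lambda))$. For a continuous function $f$ on $Y$, let $Y_f\subset Y\times\R$ be its graph.

\begin{defn}
A compactly supported continuous function $f$ on $Y$ is \emph{admissible} if $Y_f$ is a smooth submanifold. We denote by $\sing f\subset Y$ the projection of the set of points at which $\del_r$ is tangent to $Y_f$.
\end{defn}

An admissible function is smooth outside $\sing f$. If $f$ is admissible and $h$ is smooth with compact support, then $f+h$ is admissible. The \emph{characteristics} of $Y_f$ are the leaves of the kernel of $d(e^r\lambda)|_{Y_f}$. We orient them by $X_G$, where $G$ is a defining function of $Y_f$ which is positive above the graph. Let $P(f)$ be the set of projections to $Y$ of closed characteristics of $Y_f$. For smooth $f$, these are the periodic Reeb orbits of $e^f\lambda$.

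When $Y$ is the standard sphere $S^{2n-1}$, the map $(y,r)\mapsto e^{r/2}y$ identifies the symplectization with $\R^{2n}\setminus\{0\}$. Admissible graphs are then the compact smooth hypersurfaces of $\R^{2n}\setminus\{0\}$ which meet every ray from the origin exactly once. We call them \emph{weakly star-shaped}.

\begin{rem}\label{rem_limit}
For closed $Y$, every admissible graph is a $C^\infty$ limit of graphs of smooth functions. Indeed, with $G$ as above we have $\del_rG\ge0$ on $Y_f$, so $\del_rG\ge-C|G|$ near $Y_f$ for some $C>0$. Put $G_\tau:=G+\tau e^{2Cr}$. As $\tau\searrow0$, the zero set of $G_\tau$ near $Y_f$ converges smoothly to $Y_f$. On this zero set $\del_rG_\tau\ge C\tau e^{2Cr}>0$, so it is the graph of a smooth function.
\end{rem}

\subsection{Closing properties}

For smooth $f$, the following notions are those introduced by Irie \cite{Irie_SCP} for the contact form $e^f\lambda$.

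\begin{defn}
Let $Y$ be closed and $f$ be admissible.
\begin{itemize}
\item[(i):] $Y_f$ satisfies \emph{positive (resp.\ negative) strong closing property} if, whenever $h\in C^\infty(Y)\setminus\{0\}$ is nonnegative (resp.\ nonpositive), some element of $\bigcup_{t\in[0,1]}P(f+th)$ meets $\supp h$.
\item[(ii):] $Y_f$ satisfies \emph{local $C^\infty$ closing property} if, for every nonempty open $U\subset Y$, there are arbitrarily $C^\infty$-small functions $h$ supported in $U$ such that some element of $P(f+h)$ meets $U$.
\end{itemize}
\end{defn}

Either property in (i) implies (ii).

\subsection{Known results}

The basic positive result is the following consequence of the Weyl law in embedded contact homology (ECH) \cite{CGHR}.

\begin{thm}[Irie \cite{Irie_dense,Irie_SCP}]\label{thm_irie}
If $Y$ is a closed three-manifold and $f$ is smooth, then $Y_f$ satisfies positive and negative strong closing property.
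\end{thm}

Strong closing property also holds for area-preserving maps of closed surfaces under a rationality condition \cite{CGPZ,CGPPZ,EH}. In higher dimensions it is known for ellipsoids and other nearly periodic systems \cite{CDPT,CS,CT}; see also \cite{Xue} and the surveys \cite{Irie_survey,Hutchings}.

The basic negative result is due to Herman. See also \cite{HZ} Section 4.5, and \cite{Irie_survey} Section 2, where it is stated with $k=2n+2$.

\begin{thm}[Herman \cite{Herman}]\label{thm_herman}
For every $n\ge2$ there are a positive integer $k$, a symplectic form on $T^{2n}$, a nonempty open set $U_0\subset T^{2n}$ and a nonempty $C^k$-open set $\mathscr U\subset C^\infty(T^{2n})$ such that, for all $H\in\mathscr U$, no periodic orbit of $X_H$ meets $U_0$.
\end{thm}

In this example the cohomology class of the symplectic form is irrational, and it forces the rotation direction on the perturbed energy levels to be Diophantine. No such constraint exists when the symplectic form is exact. Fish and Hofer \cite{FH} conjectured that a generic perturbation of any compact hypersurface in $\R^{2n}$, of contact type or not, has dense closed characteristics. For rational stable hypersurfaces in dimension four, see the recent work \cite{CEP}.

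Hypersurfaces in $\R^{2n}$ without closed characteristics are known (see \cite{Ginzburg}), but their constructions give no control after a perturbation. To our knowledge, no counterexample to local $C^\infty$ closing property was known on a closed hypersurface along which the symplectic form is exact.

\subsection{Main results}

We show that exactness does not imply local $C^\infty$ closing property in any dimension. Let $k$ be the integer of Theorem \ref{thm_herman}.

\begin{thm}\label{mainthm}
Let $\lambda$ be a contact form on a manifold $Y$ of dimension $2n-1\ge3$. Let $O\subset Y$ be a nonempty open set and $\ep>0$. There are an admissible function $f$, a nonempty open set $U$ with compact closure in $O\setminus\sing f$, and $\delta>0$ with the following properties.
\begin{itemize}
\item[(i):] $\supp f\subset O$ and $\|f\|_{C^0}<\ep$.
\item[(ii):] $\sing f$ is a finite disjoint union of embedded copies of $S^1\times D^{2n-4}$. For $n=2$ it is a Legendrian link.
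\item[(iii):] If $h\in C^\infty(Y)$ is supported in $U$ and $\|h\|_{C^k}<\delta$, then no element of $P(f+h)$ meets $U$.
\end{itemize}
In particular, for closed $Y$, the hypersurface $Y_f$ satisfies neither local $C^\infty$ closing property nor strong closing property of either sign.
\end{thm}

Hence Theorem \ref{thm_irie} is sharp: on every closed contact three-manifold it fails once the contact condition may degenerate along a link. For the standard sphere we obtain the following.

\begin{cor}\label{cor_R2n}
For every $n\ge2$ there are a proper function $H\in C^\infty(\R^{2n})$, whose zero level is regular and weakly star-shaped, and an open ball $W$ meeting this level, with the following property. If $H'-H$ is smooth, supported in $W$ and sufficiently $C^k$-small, then $X_{H'}$ has no periodic orbit of energy zero which meets $W$.
\end{cor}

We prove Theorem \ref{mainthm} by transplanting Herman's example. In fact, any energy level can be transplanted. Let $N$ be a compact regular level of a Hamiltonian on a $2n$-dimensional symplectic manifold $(X,\omega)$. A \emph{cross section} of $N$ is a pair $(S,\iota)$ such that
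\begin{itemize}
\item $S\subset V$ is a finite union of open cubes with pairwise disjoint closures,
\item $\iota$ embeds a neighborhood of $\bar S$ into $N$, and $\iota^*\omega=\omega_V$,
\item the orbit of every point of $N$ meets $\iota(S)$ at some positive time.
\end{itemize}
Cross sections always exist (Lemma \ref{lem_section}). We denote by $R:\bar S\to\bar S$ the first return map to $\iota(\bar S)$.

\begin{thm}\label{thm_universal}
Let $Y,\lambda,O,\ep$ be as in Theorem \ref{mainthm}, and let $N$, $(S,\iota)$, $R$ be as above. There are an admissible function $f$ satisfying (i) and (ii) of Theorem \ref{mainthm}, an embedding $\iota':\bar S\to Y_f$ lying over $O\setminus\sing f$, and a relatively closed null set $T\subset S$ with the following properties.
\begin{itemize}
\item[(a):] $\iota'^*d(e^r\lambda)=c\,\omega_V$ for a constant $c>0$.
\item[(b):] If $x\in S\setminus T$, then $R(x)\in S$, and the characteristic from $\iota'(x)$ first returns to $\iota'(\bar S)$ at $\iota'(R(x))$.
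\item[(c):] If $x\in T$, then the characteristic from $\iota'(x)$ never returns to $\iota'(\bar S)$.
\end{itemize}
\end{thm}

Nothing is assumed about the topology of $N$ or the class $[\omega|_N]$. Moreover, every hypersurface is locally of contact type, and the characteristics in (b) and (c) will stay over $O$. Hence counterexamples to the local closing lemma are $C^0$-dense among the closed hypersurfaces of any symplectic manifold of dimension at least four.

\begin{rem}
Two questions are not settled here. First, our function $f$ is not smooth, although its graph is. We do not decide whether every smooth contact form in dimension at least five satisfies strong closing property.

Second, the conjecture of \cite{FH} allows perturbations with arbitrary support, and we do not disprove it. (The word ``local'' has a different meaning in \cite{FH}.) What we show is that the conjecture cannot be proved in the way of \cite{Irie_dense}, by creating a closed orbit through each open set with a perturbation supported in that set. For $n=2$, our example can be closed by a global perturbation, by Remark \ref{rem_limit} and Theorem \ref{thm_irie}. It is therefore a Hamiltonian counterpart of the torus flow of Gutierrez \cite{Gutierrez}, which cannot be closed by local $C^2$ perturbations but can be closed by global ones \cite{Carroll}.
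\end{rem}

\subsection{Contents of this paper}

The main tool is a plug whose holonomy is discontinuous: it slides one half-space along the other, distorts neither, and traps the orbits in the dividing hyperplane.

Plugs made of two mirror halves go back to Wilson \cite{Wilson}. For Hamiltonian versions see \cite{Cieliebak,Ginzburg,GG}; hypersurfaces with a degenerate contact condition also appear in \cite{Cieliebak}. The closest precedent is the twisted plug of G.~Kuperberg \cite{Kuperberg}, in which the windings on the two sides of the trapped set differ by a full turn. Those plugs are designed to preserve the holonomy of the orbits which pass through. Here the difference is an arbitrary real number, and we use it to change the holonomy.

In Section 2 we factor return maps into symplectomorphisms of $V$ and such slides. This is an exact version, with discontinuities allowed, of Katok's approximate permutations of small cubes \cite{Katok}. In Section 3 we construct the plugs. Section 4 contains the proofs of the main results. In Section 5 we identify the step of the proof of Theorem \ref{thm_irie} which fails for admissible graphs.

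\section{Cut-and-paste maps}

We use two standard facts.
\begin{itemize}
\item[(E1):] A symplectic embedding into $V$ of a neighborhood of a closed ball agrees on that ball with a compactly supported Hamiltonian diffeomorphism of $V$ (\cite{Schlenk} Appendix A).
\item[(E2):] Finitely many germs of symplectomorphisms, at distinct points of $V$ and with distinct values, extend to one symplectomorphism of $V$ (\cite{Irie_SCP} Lemma 4.2).
\end{itemize}

\subsection{Cuts}

Let $v\in V$ be the unit vector in the $q_1$-direction. For $s\ne0$, the \emph{cut} $\sigma_s$ is the map defined on $\{p_1\ne0\}$ by
\[
\sigma_s(x):=\begin{cases}x+sv&(p_1>0),\\ x&(p_1<0).\end{cases}
\]

\begin{defn}
A \emph{cut-and-paste map} is a finite composition $F$ of cuts and symplectomorphisms of $V$. The set on which the composition is defined is denoted by $\dom F$.
\end{defn}

Such a map is a symplectomorphism between two open subsets of $V$ with null complements, and it sends bounded sets to bounded sets. Its inverse is again a cut-and-paste map. Since these maps preserve measure, identities which hold almost everywhere can be composed.

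Let $\mathscr A$ be the Boolean algebra of subsets of $V$ generated by the sets $\{p_1\circ\psi>0\}$, where $\psi$ runs over the symplectomorphisms of $V$. It is invariant under symplectomorphisms. It contains all affine half-spaces, and hence all open and closed cubes.

\begin{lem}\label{lem_sort}
Let $A_1,\dots,A_d\in\mathscr A$ be bounded and pairwise disjoint. For every sufficiently large $L$, there is a cut-and-paste map $F$ with $F(x)=x+iLv$ for almost every $x\in A_i$ and all $i$.
\end{lem}

\begin{proof}
We record the piece containing $x$ in a translation, change the record, and erase the original record. This is the erasing trick of reversible computation \cite{Bennett}.

The sets $A_i$ are Boolean combinations of finitely many sets $\{p_1\circ\psi_l>0\}$, $0\le l<b$. Put $M:=2^b$ and
\[
\nu_l(x):=\begin{cases}2^l&(p_1(\psi_l(x))>0),\\0&(\text{otherwise}),\end{cases}
\qquad \nu:=\sum_{l}\nu_l .
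\]
There is a map $\kappa:\{0,\dots,M-1\}\to\{1,\dots,d\}$ such that $\kappa\circ\nu=i$ on $A_i$. This property involves only the restrictions of the $\psi_l$ to $\bigcup_iA_i$. By (E1) we may therefore assume that the $\psi_l$ are compactly supported. Choose $a$ such that $B(a)$ contains their supports and all $A_i$.

Let $\ell:=L/M>2a$. For $x\in B(a)$ and $j\in\Z$, write $[x,j]:=x+j\ell v$. The balls $B(a)+j\ell v$ are disjoint, so there is a symplectomorphism $\Psi_l$ with
\[
\Psi_l[x,j]=[\psi_l(x),j]\qquad(0\le j\le(d+1)M).
\]
Translation by $v$ preserves $p_1$. Hence $C_l:=\Psi_l^{-1}\circ\sigma_{2^l\ell}\circ\Psi_l$ sends $[x,j]$ to $[x,j+\nu_l(x)]$ for almost every $x$, provided that both indices lie in the above range. Thus $C:=C_{b-1}\circ\dots\circ C_0$ satisfies
\[
C[x,j]=[x,j+\nu(x)]\qquad(0\le j\le dM)
\]
for almost every $x\in B(a)$.

The map $j\mapsto j+M\kappa(j)$ is injective on $\{0,\dots,M-1\}$. By (E2), some symplectomorphism of $V$ is the translation by $M\kappa(j)v$ near $jv$ for each of these $j$. Let $\Theta$ be its conjugate by the dilation of ratio $\ell$. If $L$ is large, then $\Theta[x,j]=[x,j+M\kappa(j)]$ for all $x\in B(a)$ and $0\le j<M$. For almost every $x\in A_i$ we obtain
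\[
C^{-1}\Theta C[x,0]=C^{-1}[x,\nu(x)+Mi]=[x,Mi]=x+iLv. \qedhere
\]
\end{proof}

\begin{lem}\label{lem_piecewise}
Let $A_1,\dots,A_d\in\mathscr A$ be bounded and pairwise disjoint. Let $\ph_1,\dots,\ph_d$ be symplectomorphisms of $V$ such that the sets $\ph_i(A_i)$ are pairwise disjoint. Then there is a cut-and-paste map which agrees with $\ph_i$ almost everywhere on $A_i$ for all $i$.
\end{lem}

\begin{proof}
By (E1) we may assume that the $\ph_i$ are compactly supported in a ball $B(a)$ which contains all $A_i$. Take $L>2a$ large. Apply Lemma \ref{lem_sort} to $(A_i)_i$ and to $(\ph_i(A_i))_i$ with this $L$, and call the resulting maps $F_1$ and $F_2$. There is a symplectomorphism $\Phi$ with $\Phi(x+iLv)=\ph_i(x)+iLv$ for $x\in B(a)$ and $1\le i\le d$. The map $F_2^{-1}\circ\Phi\circ F_1$ has the required property.
\end{proof}

\subsection{Return maps}

Let $N$ be a compact regular energy level, and $(\phi^t)_t$ the Hamiltonian flow on it.

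\begin{lem}\label{lem_section}
For every point of $N$ there is a cross section $(S,\iota)$ such that $\iota(S)$ contains this point.
\end{lem}

\begin{proof}
By Darboux's theorem and compactness, there are finitely many embedded flow boxes
\[
D_i\times(-\tau_i,\tau_i)\to N;\quad(x,t)\mapsto\phi^t(\iota_i(x)),
\]
with $D_i\subset V$ open and $\iota_i^*\omega=\omega_V$, and compact sets $K_i\subset D_i$ such that the images of $K_i\times(-\tau_i,\tau_i)$ cover $N$.

Start with one small transverse closed cube centered at the given point, and treat the boxes in turn. Let $\Sigma$ be the union of the cubes chosen before the $i$-th step. A bounded orbit segment meets $\Sigma$ in a finite set. Hence every $x\in K_i$ is the center of a closed cube $Q_x\subset D_i$ such that $\phi^t(\iota_i(Q_x))\cap\Sigma=\emptyset$ for all $t$ in some open subinterval of $(-\tau_i,\tau_i)$. Cover $K_i$ by the interiors of finitely many $Q_x$. Add these cubes to $\Sigma$, using pairwise distinct times $t$ from the respective subintervals.

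We end with finitely many disjoint closed cubes whose interiors meet every forward orbit. Translating their domains in $V$ makes the domains disjoint.
\end{proof}

\begin{prop}\label{prop_return}
Let $R$ be the return map of a cross section $(S,\iota)$. There is a cut-and-paste map $F$ such that $F(x)=R(x)\in S$ for every $x\in S\cap\dom F$.
\end{prop}

\begin{proof}
Fix $x\in\bar S$. Let $0<t_1<\dots<t_b$ be the times at which the orbit of $\iota(x)$ lies in $\iota(\bar S)$, up to and including the first time it lies in $\iota(S)$. The corresponding holonomy maps are symplectic embeddings defined near $x$. By (E1) they agree near $x$ with symplectomorphisms $\ph_1,\dots,\ph_b$ of $V$.

Let $O_x$ be a sufficiently small open cube about $x$, and $y\in O_x\cap\bar S$. The orbit of $\iota(y)$ passes in order through $\iota(\ph_1(y)),\dots,\iota(\ph_b(y))$. The last point lies in $\iota(S)$, and the orbit meets $\iota(\bar S)$ at no other positive time before reaching it. Thus
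\begin{equation}\label{eqn_local}
R(y)=\ph_j(y),\qquad j=\min\{i\mid\ph_i(y)\in\bar S\}.
\end{equation}
Cover $\bar S$ by finitely many cubes $O_x$. By (\ref{eqn_local}), we can partition $\bar S$ into finitely many elements of $\mathscr A$, on each of which $R$ agrees with a symplectomorphism of $V$. The first return map is injective, so Lemma \ref{lem_piecewise} gives a cut-and-paste map $F$ with $F=R$ almost everywhere on $\bar S$.

Now let $x\in S\cap\dom F$, and use the notation above. The open set $O_x\cap S\cap\dom F\cap\ph_1^{-1}(S)$ has $x$ in its closure, because $\ph_1(x)\in\bar S$. On this set $F=\ph_1$ almost everywhere. By continuity, $F(x)=\ph_1(x)=R(x)$. Finally, $F(S\cap\dom F)$ is open and contained in $\bar S$, so it is contained in $S$.
\end{proof}

\section{Plugs}

In this section we realize every cut-and-paste map as the holonomy of an admissible graph.

\subsection{Definition and statement}

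Consider $V\times\R$ with the contact form $\alpha:=dt+\sum_ip_i\,dq_i$. Its Reeb vector field is $\del_t$.

\begin{defn}
A \emph{plug} is an admissible function $f$ on $V\times\R$ which satisfies (ii) of Theorem \ref{mainthm}. For $x\in V$, let $\gamma_x$ be the characteristic of its graph which comes from $t=-\infty$ along the line over $\{x\}\times\R$. We say that $f$ \emph{realizes} a cut-and-paste map $F$ \emph{on} $K\subset V$ if the following holds for all $x\in K$:
\begin{itemize}
\item if $x\in\dom F$, then $\gamma_x$ goes to $t=+\infty$ along the line over $\{F(x)\}\times\R$;
\item if $x\notin\dom F$, then a forward half of $\gamma_x$ is bounded.
\end{itemize}
\end{defn}

Suppose that $\supp f\subset B(a)\times(t_0,t_1)$. A characteristic can leave this box only through $B(a)\times\{t_1\}$, after which it goes to $t=+\infty$. In the second case above, $\gamma_x$ therefore never leaves the box once it has entered.

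The dilation $\Delta_\mu(x,t):=(\mu x,\mu^2t)$, $\mu>0$, multiplies $\alpha$ by $\mu^2$. If $f$ realizes $F$ on $K$, then $f\circ\Delta_\mu^{-1}$ realizes $x\mapsto\mu F(x/\mu)$ on $\mu K$, and has the same $C^0$ norm.

\begin{prop}\label{prop_plug}
Let $F$ be a cut-and-paste map, $K\subset V$ a bounded set, and $\ep>0$. There is a plug $f$ with $\|f\|_{C^0}<\ep$ which realizes $F$ on $K$.
\end{prop}

\subsection{Hamiltonians and admissible functions}

Let $Q$ be $\R^m$ or $(\R/L\Z)\times\R^{m-1}$, and consider the contact form $\alpha$ on $T^*Q\times\R$. On the symplectization we use the coordinates $E:=e^r$ and $\eta:=e^rp$, so that
\[
e^r\alpha=E\,dt+\sum_i\eta_i\,dq_i .
\]
For a function $g(q,\eta,t)$, put
\[
\Sigma_g:=\{E+g(q,\eta,t)=1\},\qquad Zg(q,\eta,t):=\frac{d}{ds}\Big|_{s=1}g(q,s\eta,t).
\]

\begin{lem}\label{lem_graph}
Let $g$ be continuous and compactly supported. Suppose that $\Sigma_g$ is a smooth hypersurface, that $Zg$ exists everywhere, and that $|g|,|Zg|\le1/4$. Then $\Sigma_g$ is the graph of an admissible function $f$ with $\supp f=\supp g$ and $|e^f-1|\le\|g\|_{C^0}$. Wherever $g$ is smooth, $\Sigma_g$ is transverse to $\del_r$, and its oriented characteristics are given by
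\begin{equation}\label{eqn_ham}
\dot t=1,\qquad\dot q=\del_\eta g,\qquad\dot\eta=-\del_qg.
\end{equation}
\end{lem}

\begin{proof}
The points of $\Sigma_g$ over $(q,p,t)$ are the solutions of $E+g(q,Ep,t)=1$. All of them lie in $[3/4,5/4]$. On this interval the left side has derivative $1+Zg/E>0$. It is at most $1$ at the left endpoint and at least $1$ at the right endpoint. So there is exactly one solution $E=e^{f(q,p,t)}$, and it equals $1$ if and only if $g(q,p,t)=0$. The function $f$ is bounded and has closed graph, so it is continuous. Positivity of the derivative gives the transversality, and (\ref{eqn_ham}) are Hamilton's equations for $E+g$.
\end{proof}

\subsection{A plug for a cut}

Orbits passing near the dividing hyperplane will travel arbitrarily far in the $q_1$-direction and then come back. To keep the plug compact, we close up this direction into a Legendrian knot.

\begin{lem}\label{lem_knot}
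There are $L>20$ and an embedding
\[
\Psi:(\R/L\Z)\times(-10,10)^2\to\R^3
\]
which preserves $dt+p_1\,dq_1$, in the coordinates $(q_1,p_1,t)$, and has the following property. The preimage of $(-2,2)^2\times\R$ is $(-2,2)^2\times(-10,10)$, and $\Psi$ is the identity on this set.
\end{lem}

\begin{proof}
Take a figure eight curve in $\R^2$ whose lobes have equal area. Choose it so that it runs along the $q_1$-axis near the origin, and so that the origin is not its double point. Parametrize it by $q_1\in\R/L_0\Z$, by the identity near $0$. Extend it to an area-preserving immersion $\psi$ of a thin annulus $\{|p_1|<\delta\}$, equal to the identity near $q_1=0$.

The closed form $p_1\,dq_1-\psi^*(p_1\,dq_1)$ has zero period. It therefore equals $du$ for a function $u$ which vanishes near $q_1=0$. The map $(\psi,t+u)$ preserves $dt+p_1\,dq_1$. It is injective on the circle $\{p_1=t=0\}$, because the values of $u$ at the two preimages of the double point differ by the area of a lobe. Hence it embeds a neighborhood of this circle. Only points near $q_1=p_1=0$ are mapped close to the $t$-axis. Conjugating by $\Delta_\mu$ with $\mu$ large and restricting, we obtain $\Psi$.
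\end{proof}

For $I\in\R$ and $a\ge0$, let $w(I,a)$ be the unique real solution of
\begin{equation}\label{eqn_cubic}
w^3+aw=I.
\end{equation}
The function $w$ is continuous, odd in $I$, and smooth away from $(0,0)$. Fix a smooth function $\chi$ on $\R$ which is supported in $(-2,2)$ and equals $1$ on $[-1,1]$.

\begin{lem}\label{lem_kink}
There are a constant $C>0$ and $b\in C^\infty(\R)$ with $b(0)=0$ such that
\[
\int_\R\chi(t)\,w(I,t^2)^2\,dt+b(I)=2C\max(I,0)\qquad(I\in\R).
\]
\end{lem}

\begin{proof}
We have $|w(I,t^2)|\le|I|/t^2$, and $w(\mu^3I,\mu^2a)=\mu w(I,a)$ for $\mu>0$. Hence
\[
\int_\R w(I,t^2)^2\,dt=C|I|,\qquad C:=\int_\R w(1,t^2)^2\,dt\in(0,\infty).
\]
So the required identity holds with
\[
b(I):=CI+\int_\R(1-\chi(t))\,w(I,t^2)^2\,dt .
\]
For $|t|\ge1$ we have $w(I,t^2)=It^{-2}W(I/|t|^3)$, where $W(y):=(1+w(y,1)^2)^{-1}$ is smooth. Every $I$-derivative of the last integrand is therefore $O(t^{-4})$, locally uniformly in $I$. Thus $b$ is smooth.
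\end{proof}

\begin{lem}\label{lem_cut}
For all sufficiently small $s\ne0$ there is a plug $f_s$ which realizes $\sigma_s$ on $B(1)$. Moreover, $\|f_s\|_{C^0}\to0$ as $s\to0$.
\end{lem}

\begin{proof}
Let $Q=(\R/L\Z)\times\R^{m-1}$, with $L$ from Lemma \ref{lem_knot}. Write $I:=\eta_1$ and $z:=(q_i,\eta_i)_{2\le i\le m}$. When $m=1$, we regard $z$ as $0$. Choose smooth functions as follows:
\begin{itemize}
\item $\rho(z)\ge0$ vanishes exactly on $\{|z|\le2\}$;
\item $\zeta(I,z)$ has compact support in $\{|I|<3\}$ and equals $1$ on $\{|I|\le2,\ |z|\le3\}$;
\item $\beta(t)$ is supported in $(-1,1)$ and has integral $1$.
\end{itemize}
Put $w_\pm:=w\bigl(I,(t\mp3)^2+\rho(z)^2\bigr)$, and define
\[
g:=\frac{s}{2C}\,\zeta(I,z)\Bigl(\chi(t+3)\,(w_-+w_-^2)+\beta(t)\,b(I)-\chi(t-3)\,w_+\Bigr).
\]
This function is continuous, independent of $q_1$, and compactly supported in $\{|I|<3,\ |t|<5\}$. It vanishes when $I=0$. It is smooth outside
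\[
\Gamma:=\{I=0,\ t=\pm3,\ |z|\le2\}.
\]

\emph{Step 1: $\Sigma_g$ is smooth.} Near a point of $\Gamma$ with $t=-3$, the equation of $\Sigma_g$ is
\[
w_-+w_-^2=\frac{2C}{s}(1-E).
\]
Here $w_-$ is close to $0$, so the equation is equivalent to $w_-=u(E)$ for a smooth function $u$ with $u(1)=0$. By (\ref{eqn_cubic}), this is in turn equivalent to
\begin{equation}\label{eqn_chart}
I=u(E)^3+\bigl((t+3)^2+\rho(z)^2\bigr)\,u(E),
\end{equation}
which defines a smooth hypersurface. The same argument applies at $t=3$.

By (\ref{eqn_chart}), the tangent space of $\Sigma_g$ at a point over $\Gamma$ is $\ker dI$. Hence the characteristic direction there is $\pm\del_{q_1}$, and the $q_1$-circles in $\Gamma$ lift to closed characteristics. Also, $\del_r$ is tangent to $\Sigma_g$ at these points, since $dI(\del_r)=I=0$.

\emph{Step 2: $\Sigma_g$ is an admissible graph.} For $I\ne0$, write $a=(t\mp3)^2+\rho^2$. Differentiating (\ref{eqn_cubic}) gives
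\[
|I\,\del_Iw_\pm|=\frac{w_\pm^2+a}{3w_\pm^2+a}\,|w_\pm|\le|w_\pm|,
\qquad
|\nabla_zw_\pm|=\frac{2\rho\,|w_\pm|}{3w_\pm^2+a}\,|\nabla\rho|\le|\nabla\rho| .
\]
For $I=0$ we have $Zg=0$. Hence $|g|$ and $|Zg|$ are $O(|s|)$ uniformly. For small $s$, Lemma \ref{lem_graph} shows that $\Sigma_g$ is the graph of an admissible function of size $O(|s|)$. By Step 1, its singular set is $\Gamma$.

Push this function forward by the product of $\Psi$ with the identity of $\R^{2m-2}$, which preserves $\alpha$, and extend it by zero. We obtain an admissible function $f_s$ on $V\times\R$. Its singular set consists of two copies of $S^1\times D^{2m-2}$, which are Legendrian knots if $m=1$. So $f_s$ is a plug.

\emph{Step 3: the holonomy.} In the region $\{|I|<2,\ |z|<2\}$, the hypersurface $\Sigma_g$ is locally invariant under translations in $q_1$ and $z$. Therefore $I$ and $z$ are constant along characteristics there.

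Let $x=(q_1,I,z)\in B(1)$. By Lemma \ref{lem_knot}, $\gamma_x$ does not meet the support of $f_s$ before reaching $t=-6$. From then on we can follow it in $\Sigma_g$.

Suppose that $I\ne0$. Then (\ref{eqn_ham}) applies along the whole characteristic, which reaches $t=6$. The integrals of $\chi(t+3)w_-$ and $\chi(t-3)w_+$ over $t$ are equal. So Lemma \ref{lem_kink} gives
\[
\int_\R g\,dt=s\max(I,0)\qquad(|I|<2,\ |z|<2).
\]
The total change of $q_1$ is $\int\del_Ig\,dt$. It equals $s$ if $I>0$, and $0$ if $I<0$. Thus $\gamma_x$ reaches the point over $(\sigma_s(x),6)$. For $|s|<1$ the first two coordinates of $\sigma_s(x)$ lie in $(-2,2)^2$. By Lemma \ref{lem_knot}, $\gamma_x$ never meets the support of $f_s$ again.

Suppose that $I=0$. Then $\gamma_x$ stays in the cylinder on which $I=0$, $E=1$ and $z$ is fixed, and $t$ increases along it while $t<-3$. It cannot reach the circle $t=-3$ of this cylinder, since that circle is a closed characteristic. Hence its forward half is bounded.
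\end{proof}

\subsection{Proof of Proposition \ref{prop_plug}}

If $F$ is a symplectomorphism, (E1) gives a Hamiltonian $H$ with compact support in $V\times(0,1)$ whose time-one map agrees with $F$ on $K$. For large $\tau$, Lemma \ref{lem_graph} applies to $g(x,t):=\tau^{-1}H(x,t/\tau)$. It gives a smooth plug, as small as we wish, which realizes $F$ on $K$ by (\ref{eqn_ham}).

If $F=\sigma_s$, take $f_{s/\mu}\circ\Delta_\mu^{-1}$ with $\mu$ large. This plug realizes $\sigma_s$ on $B(\mu)\supset K$, and it is as small as we wish by Lemma \ref{lem_cut}.

Finally, suppose that $f$ realizes $F_1$ on $K$, and that $f'$ realizes $F_2$ on the bounded set $F_1(K\cap\dom F_1)$. Translate $f'$ in $t$ until its support lies above that of $f$. The sum of the two functions realizes $F_2\circ F_1$ on $K$, and its $C^0$ norm is the larger of their norms. The proposition follows by induction on the number of factors. \qed

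\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm_universal}}

We first create a tube of periodic Reeb orbits in $O$. Take an embedded circle $\gamma:\R/\ell\Z\to O$ with $\lambda(\dot\gamma)=1$. For instance, one can shrink the curve $\Psi(\{p_1=1,\ t=0\})\times\{0\}$ into a Darboux chart. By the neighborhood theorem for contact submanifolds (\cite{Geiges} Section 2.5), $\gamma$ extends to an embedding
\[
\Theta:B(2a_0)\times\R/\ell\Z\to O,\qquad\Theta^*\lambda=e^{-u}\alpha,
\]
for some $a_0>0$. Here $u$ vanishes on $\{0\}\times\R/\ell\Z$. Decrease $a_0$ so that $|u|<\ep/2$. Cutting off $u\circ\Theta^{-1}$, we obtain a smooth function $f_0$ with compact support in $O$ such that $\|f_0\|_{C^0}<\ep/2$ and
\[
\Theta^*(e^{f_0}\lambda)=\alpha\quad\text{on }B(a_0)\times\R/\ell\Z .
\]

Let $F$ be given by Proposition \ref{prop_return}. By Proposition \ref{prop_plug}, there is a plug $f_1$ with $\|f_1\|_{C^0}<\ep/2$ which realizes $F$ on $S$. After a translation in $t$, we may assume that $\supp f_1\subset B(a)\times(0,a^2)$ and $\bar S\subset B(a)$ for some $a$. Choose $\mu>0$ with $\mu a<a_0$ and $\mu^2a^2<\ell$. We regard $f_1\circ\Delta_\mu^{-1}$ as a function on $B(a_0)\times\R/\ell\Z$, and put
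\[
f:=f_0+f_1\circ\Delta_\mu^{-1}\circ\Theta^{-1},
\]
where the second term is extended by zero. Then $f$ is admissible and satisfies (i) and (ii) of Theorem \ref{mainthm}.

Let $\iota'(x)$ be the point of $Y_f$ over $\Theta(\mu x,0)$, and let $T:=S\setminus\dom F$. Then (a) holds with $c=\mu^2$. The map $(y,r)\mapsto(\Theta(y),r+f_0(\Theta(y)))$ pulls $e^r\lambda$ back to $e^r\alpha$. It sends the graph of the rescaled plug onto the part of $Y_f$ over the tube.

If $x\in S\setminus T$, the characteristic from $\iota'(x)$ thus goes once around the tube and arrives over $\Theta(\mu F(x),0)$. Since $F(x)=R(x)\in S$, this proves (b). If $x\in T$, the characteristic stays over $\Theta(B(\mu a)\times(0,\mu^2a^2))$ for all positive times. This proves (c). \qed

\subsection{Proof of Theorem \ref{mainthm}}

Let $\omega$, $U_0$ and $\mathscr U$ be the symplectic form and the open sets of Theorem \ref{thm_herman}. Take a Morse function $H\in\mathscr U$ and a regular level $N=H^{-1}(c_0)$ which meets $U_0$. By Lemma \ref{lem_section}, there are a cross section $(S,\iota)$ and $x_0\in S$ with $\iota(x_0)\in U_0$. Let $f$, $\iota'$, $c$, $T$ be given by Theorem \ref{thm_universal}. It remains to find $U$ and $\delta$.

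By the Hamiltonian flow box theorem, $\iota(x_0)$ has a neighborhood in $U_0$ with coordinates
\[
(x,t,E)\in\mathscr N:=D\times(-2\tau,2\tau)\times(-\tau,\tau),
\]
where $D$ is a ball about $x_0$ with $\bar D\subset S$, such that
\[
\omega=\omega_V+dE\wedge dt,\qquad H=c_0+E,\qquad\iota(x)=(x,0,0).
\]
Apply the same theorem near $\iota'(x_0)$ to the form $c^{-1}d(e^r\lambda)$ and the function $r-f(y)$, which is smooth there. After shrinking $\mathscr N$, we can also regard it as an open subset of $O\times\R$, in such a way that
\[
c^{-1}d(e^r\lambda)=\omega,\qquad r-f(y)=E,\qquad\iota'(x)=(x,0,0).
\]
We may assume that $\iota(\bar S)$ and $\iota'(\bar S)$ meet $\mathscr N$ only in $\{t=E=0\}$.

Choose a nonempty open set $U$, with compact closure in $O\setminus\sing f$, such that the graph of $f|_{\bar U}$ lies in $D\times(0,\tau)\times\{0\}$. Let $\theta:\mathscr N\to[0,1]$ be smooth, compactly supported in $\{0<t<\tau\}$, and equal to $1$ near this graph. For a smooth function $h$ supported in $U$, define $H_h\in C^\infty(T^{2n})$ by
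\[
H_h:=H-\theta\cdot h(y)\ \text{ on }\mathscr N,\qquad H_h:=H\ \text{ elsewhere}.
\]
The norm $\|H_h-H\|_{C^k}$ is bounded by a constant multiple of $\|h\|_{C^k}$. Hence there is $\delta>0$ such that $\|h\|_{C^k}<\delta$ implies the following:
\begin{itemize}
\item $H_h\in\mathscr U$, and $\del_EH_h>0$ on $\mathscr N$;
\item the set $\{y\in\bar U,\ |r-f(y)|\le\|h\|_{C^0}\}$ is contained in $\{\theta=1\}$.
\end{itemize}
Fix such an $h$, and put $N_h:=H_h^{-1}(c_0)$. By the second condition, $N_h\cap\mathscr N=Y_{f+h}\cap\mathscr N$. Outside $\supp\theta$, the hypersurface $N_h$ coincides with $N$, and $Y_{f+h}$ coincides with $Y_f$.

In $\mathscr N$ the hypersurfaces $N_h$ and $Y_{f+h}$ have the same oriented characteristics, and $t$ increases along them. The one through $(x,0,0)$ reaches a point $(\psi(x),\tau,0)$, where $\psi$ is a compactly supported diffeomorphism of $D$. Extend $\psi$ to $\bar S$ by the identity. A characteristic can reach $\supp\theta$ only by crossing $D\times\{(0,0)\}$ first. Consequently:
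\begin{itemize}
\item the first return map of $N_h$ to $\iota(\bar S)$ is $R\circ\psi$;
\item for $x\in S$, the characteristic of $Y_{f+h}$ from $\iota'(x)$ never returns to $\iota'(\bar S)$ if $\psi(x)\in T$, and otherwise first returns at $\iota'(R(\psi(x)))\in\iota'(S)$.
\end{itemize}

Suppose that an element of $P(f+h)$ meets $U$. The corresponding closed characteristic passes through $\iota'(x)$ for some $x\in D$. By the second statement, $x$ is a periodic point of $R\circ\psi$. By the first statement, $\iota(x)\in U_0$ lies on a periodic orbit of $X_{H_h}$. This contradicts $H_h\in\mathscr U$. \qed

\begin{proof}[Proof of Corollary \ref{cor_R2n}]
Apply Theorem \ref{mainthm} to the standard sphere, and let $H$ be a proper defining function of $Y_f\subset\R^{2n}$. Let $W$ be a small ball centered at a point of $Y_f$, such that $\bar W$ lies over $U$ and $\del_rH\ne0$ on $\bar W$. By the implicit function theorem, the zero level of $H'$ is $Y_{f+h}$, where $h$ is smooth, supported in $U$ and $C^k$-small.
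\end{proof}

\section{Action selectors on admissible graphs}

Let $Y$ be a closed connected three-manifold with a contact form $\lambda$. ECH gives a sequence of contact action selectors in the sense of \cite{Irie_SCP}. We write $c_j(f)$ for their values at $e^f\lambda$, where $f$ is smooth. They are monotone in $f$, satisfy $c_j(f+a)=e^ac_j(f)$ for constants $a$, and obey the Weyl law \cite{CGHR}
\begin{equation}\label{eqn_weyl}
\lim_{j\to\infty}\frac{c_j(f)^2}{2j}=\int_Ye^{2f}\lambda\wedge d\lambda .
\end{equation}
By the first two properties, each $c_j$ extends continuously to $C^0(Y)$. Approximating from above and below shows that (\ref{eqn_weyl}) still holds for continuous $f$.

The proof of Theorem \ref{thm_irie} uses one more property, spectrality: $c_j(f)$ is a finite sum of actions $\int_\gamma e^r\lambda$ of closed characteristics $\gamma$ of $Y_f$. This is the property which does not pass to the limit.

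\begin{prop}
There are an admissible function $f'$ on $Y$ and an index $j$ such that $c_j(f')$ is not a finite sum of actions of closed characteristics of $Y_{f'}$.
\end{prop}

\begin{proof}
Take $f$, $U$, $\delta$ from Theorem \ref{mainthm}. Let $h\ge0$ be a nonzero smooth function supported in $U$ with $\|h\|_{C^k}<\delta$. The hypersurfaces $Y_{f+th}$, $t\in[0,1]$, all have the same closed characteristics. Let $A$ be the set of finite sums of their actions.

As in \cite{Irie_dense} Lemma 2.2, $A$ is a null set. To see this, take a transverse disc at a point of a closed characteristic. For $x$ near that point in the disc, follow the characteristic from $x$ once along the closed one, and join its endpoint to $x$ by a segment in the disc. The action of this loop is a smooth function of $x$, which is critical when the segment is constant. Thus all actions are critical values of countably many smooth functions. Taking sums of these functions on products of their domains, we see that the same holds for all elements of $A$. Sard's theorem applies.

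By (\ref{eqn_weyl}), $c_j(f+h)>c_j(f)$ for large $j$. The continuous function $t\mapsto c_j(f+th)$ therefore takes a value outside $A$. Put $f':=f+th$ for such a $t$.
\end{proof}

\end{document}
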